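\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newcommand{\RR}{\mathbb R}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}

\title{\Large An elementary proof that the basic resolvents\\
are total in the resolvent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
By a theorem of Buchholz and van Nuland, the resolvents
$(aQ+bP-ir)^{-1}$ of position and momentum span a norm dense subspace
of the C*-algebra which they generate. We give a short proof that rests
on the Weyl relations, polynomial approximation and dominated
convergence. A Feynman parameter turns the product of two resolvents
into an integral over the unit interval, and a linear change of
variables shows that the Riemann sums of this integral converge in
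norm. The argument needs no compact operators, no duality and no
distinction of cases. It covers finite, infinite and classical systems
at once.
\end{abstract}

\section{Introduction}

Consider a particle on the line with position $Q$ and momentum $P$,
acting on $L^2(\RR)$. For $z=(a,b)$ in $X=\RR^2$, let $G(z)$ be the
selfadjoint operator $aQ+bP$. The basic resolvents
\begin{equation}\label{eq:res}
R_z(r)\coloneqq (G(z)-ir)^{-1}\,,\qquad z\in X\,,\ \ r\in\RR\setminus\{0\}\,,
\end{equation}
generate a C*-algebra $\fR$, the resolvent algebra of Buchholz and
Grundling \cite{BuGr}. Buchholz and van Nuland \cite{BuvN} discovered
that $\fR$ is no larger than the norm closed linear span $\fL$ of these
operators. In particular, a state on $\fR$ is determined by its values
on single resolvents. This note gives a simpler proof of their result.

\medskip
All we use about $Q$ and $P$ is that the unitaries
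$W(z)\coloneqq e^{-iG(z)}$ satisfy the Weyl relations
\begin{equation}\label{eq:weyl}
W(z)W(z')=e^{-i\sigma(z,z')/2}\,W(z+z')\,,\qquad z,z'\in X\,,
\end{equation}
where $\sigma(z,z')=ab'-a'b$. So we may as well let $X$ be any real
vector space with a real antisymmetric bilinear form $\sigma$, possibly
degenerate, and let $W$ be any \emph{regular Weyl system} over it. This
means that the $W(z)$ are unitaries on a Hilbert space which satisfy
\eqref{eq:weyl}, and that each group $s\mapsto W(sz)$ is strongly
continuous. Writing $W(sz)=e^{-isG(z)}$, one defines $R_z(r)$, $\fR$ and
$\fL$ as before. By \eqref{eq:weyl}, $W$ is strongly continuous on every
finite dimensional subspace of $X$. Integrals of operators are
understood in the strong operator topology.

\medskip
We begin with two simple observations. First, the spectral theorem gives
\begin{equation}\label{eq:laplace}
R_z(r)=i\int_0^\infty\! ds\; e^{-rs}\,W(sz)\,,\qquad r>0\,.
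\end{equation}
The functions $s\mapsto e^{-ms}$, $m=1,2,\dots$, are total in
$L^1(0,\infty)$, because the substitution $u=e^{-s}$ turns $e^{-ms}ds$
into $u^{m-1}du$ and the polynomials are dense in $L^1(0,1)$. Hence
\begin{equation}\label{eq:ray}
\int_0^\infty\! ds\; k(s)\,W(sz)\in\fL\,,\qquad
k\in L^1(0,\infty)\,,\ \ z\in X\,,
\end{equation}
since the norm of this integral is at most $\|k\|_1$.

\medskip
Second, $\fL$ is stable under adjoints, as $R_z(r)^*=R_z(-r)$. If it
contains the product of any two basic resolvents, it is therefore a
C*-algebra, by bilinearity and continuity of the product, and so equals
$\fR$. Moreover, $R_z(r)=r^{-1}R_{z/r}(1)$ for either sign of $r$. Thus
it suffices to show that
\begin{equation}\label{eq:goal}
R_v(1)R_w(1)\in\fL\,,\qquad v,w\in X\,.
\end{equation}
We do this in Section~2 and obtain the following statement.

\begin{theorem*}[Buchholz and van Nuland]
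For a particle on the line, and more generally for every regular Weyl
system over $(X,\sigma)$,
\[
\fR=\overline{\operatorname{span}}\,
\{R_z(r): z\in X\,,\ r\in\RR\setminus\{0\}\}\,,
\]
where the bar denotes the norm closure.
\end{theorem*}

The proof in \cite{BuvN} passes through the compact operators. It uses
the compactness of smeared resolvents and of products of non-commuting
resolvents, the polar decomposition, the duality between compact and
trace class operators, two applications of Mazur's lemma, and von
Neumann's theorem on smeared Weyl operators. For several degrees of
freedom it is run a second time, in $C_0(\RR^2)$, to deal with commuting
generators. Another route, mentioned there, starts from van Nuland's
classical approximation theorem \cite{vN24} and transfers it by Berezin
quantization \cite{vN19}; see \cite{Fu} for a recent result on this
correspondence. None of these tools is needed below.

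\medskip
We do borrow several ideas. Multiplying a Riemann sum by its adjoint, so
that pairs of parallel directions become negligible, is a device of
\cite{BuvN}. Uniformly convergent Riemann sums over a one-parameter
family of directions appear, for classical systems, in \cite{vN24}. The
substitution with which we start is the one behind Feynman's formula for
combining denominators \cite{Fe}. It is also well known that the product
of Weyl operators smeared along two different lines is a Weyl operator
smeared over a plane, cf.\ \cite{GeIf}. Our simplification consists in
applying Feynman's substitution directly to the product
\eqref{eq:goal}, and in using norm continuity off the diagonal in place
of compactness.

\section{Proof of the theorem}

Fix $v,w\in X$ and put $\kappa\coloneqq\sigma(v,w)/2$ and
$z_t\coloneqq(1-t)v+tw$ for $t\in[0,1]$. We first write the product
\eqref{eq:goal} as an integral of elements of $\fL$. By
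\eqref{eq:laplace} and \eqref{eq:weyl},
\[
R_v(1)R_w(1)=-\int_0^\infty\!\!\int_0^\infty\! d\alpha\,d\beta\;
e^{-\alpha-\beta}\,e^{-i\kappa\alpha\beta}\,W(\alpha v+\beta w)\,.
\]
The substitution $\alpha=s(1-t)$, $\beta=st$ has Jacobian $s$ and gives
\begin{equation}\label{eq:feynman}
R_v(1)R_w(1)=-\int_0^1\! dt\;T(t)\,,\qquad
T(t)\coloneqq\int_\RR ds\;k_t(s)\,W(sz_t)\,,
\end{equation}
where
\[
k_t(s)\coloneqq \max(s,0)\,e^{-s}\,e^{-i\kappa t(1-t)s^2}\,.
\]
The function $(t,s)\mapsto k_t(s)$ is continuous, with $\|k_t\|_1=1$ and
$|k_t(s)|\le e^{-|s|/2}$. So $T$ is strongly continuous and
$\|T(t)\|\le1$. By \eqref{eq:ray}, each $T(t)$ belongs to $\fL$. It
remains to show that the Riemann sums of the integral over $t$ converge
in norm.

\medskip
The key point is that \emph{the product $T(t)^*T(t')$ is norm continuous
in $(t,t')$ on the set $t\neq t'$.} Indeed, since
$\sigma(z_t,z_{t'})=2\kappa(t'-t)$, the Weyl relations give
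\[
T(t)^*T(t')=\int_{\RR^2}\! ds\,ds'\;\overline{k_t(s)}\,k_{t'}(s')\,
e^{i\kappa(t'-t)ss'}\,W(s'z_{t'}-sz_t)\,.
\]
The argument of $W$ equals $xv+y(w-v)$ with $x=s'-s$ and $y=s't'-st$.
For $t\ne t'$ we can take $x,y$ as integration variables and obtain
\begin{equation}\label{eq:plane}
T(t)^*T(t')=\int_{\RR^2}\! dx\,dy\;F_{t,t'}(x,y)\,W\big(xv+y(w-v)\big)\,,
\end{equation}
where
\[
F_{t,t'}(x,y)\coloneqq
\frac{\overline{k_t(s)}\,k_{t'}(s')\,e^{i\kappa(t'-t)ss'}}{|t'-t|}\,,
\qquad s=\frac{y-t'x}{t'-t}\,,\quad s'=\frac{y-tx}{t'-t}\,.
\]
For fixed $(x,y)$, this is continuous in $(t,t')$. As
$|x|+|y|\le2(|s|+|s'|)$, we also have
\[
|F_{t,t'}(x,y)|\le|t'-t|^{-1}\,e^{-(|x|+|y|)/4}\,.
\]
By dominated convergence, $(t,t')\mapsto F_{t,t'}$ is continuous in
$L^1(\RR^2)$ for $t\ne t'$. The unitaries in \eqref{eq:plane} do not
depend on $t,t'$, so the asserted norm continuity follows.

\medskip
Now let $t_n\coloneqq\lfloor nt\rfloor/n$ and
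$D_n(t)\coloneqq T(t_n)-T(t)$. The error of the $n$-th Riemann sum is
\[
E_n\coloneqq\frac1n\sum_{l=0}^{n-1}T(\tfrac ln)-\int_0^1\! dt\;T(t)
=\int_0^1\! dt\;D_n(t)\,,
\]
and therefore
\begin{equation}\label{eq:square}
\|E_n\|^2=\|E_n^*E_n\|\le
\int_0^1\!\!\int_0^1\! dt\,dt'\;\|D_n(t)^*D_n(t')\|\,.
\end{equation}
(The integrand is measurable, being lower semicontinuous on each square
where $t_n$ and $t'_n$ are constant.) For $t\neq t'$, each of the four
products in
\[
D_n(t)^*D_n(t')=T(t_n)^*T(t'_n)-T(t_n)^*T(t')-T(t)^*T(t'_n)+T(t)^*T(t')
\]
tends in norm to $T(t)^*T(t')$, by the preceding paragraph. So the
integrand in \eqref{eq:square}, which is bounded by $4$, tends to $0$
almost everywhere. Dominated convergence gives $\|E_n\|\to0$, that is,
\begin{equation}\label{eq:limit}
R_v(1)R_w(1)=-\lim_{n\to\infty}\frac1n\sum_{l=0}^{n-1}T(\tfrac ln)
\qquad\text{in norm.}
\end{equation}
The sums lie in $\fL$. This proves \eqref{eq:goal} and the theorem.
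\hfill$\square$

\section{Concluding remarks}

The change of variables leading to \eqref{eq:plane} involves only the
scalar parameters. This is why it does not matter whether $G(v)$ and
$G(w)$ are proportional, commute, or are canonically conjugate. The
proof also shows which resolvents suffice to approximate the product
$R_v(1)R_w(1)$, namely the $R_{z_t}(m)$ with rational $t\in[0,1]$ and
$m=1,2,\dots$.

\medskip
The theorem applies as it stands to the Schr\"odinger representation of
finitely many particles in any dimension and to the Fock representation
of a Bose field. In the former case $\fR$ contains the compact operators
\cite[Sect.~5]{BuGr}. Their approximation by linear combinations of
basic resolvents, which is the main step in \cite{BuvN}, thus becomes a
corollary.

\medskip
The result also carries over to the resolvent algebra defined by
generators and relations over an arbitrary non-degenerate symplectic
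space $X$. Any $v,w\in X$ lie in a finite dimensional non-degenerate
subspace. The resolvent algebra of that subspace embeds into that of $X$
and acts faithfully in its Schr\"odinger representation
\cite[Thms.~4.9 and 4.10]{BuGr}. So \eqref{eq:goal} holds in the
abstract algebra, and the theorem follows there as before.

\medskip
Finally, take $X=\RR^d$ and $\sigma=0$, and let $W(z)$ be multiplication
by $\xi\mapsto e^{-iz\cdot\xi}$ on $L^2(\RR^d)$. Then
$T(t)=-R_{z_t}(1)^2$, and \eqref{eq:feynman} is Feynman's identity
\[
\frac1{AB}=\int_0^1\frac{dt}{\big((1-t)A+tB\big)^2}\,,\qquad
A=v\cdot\xi-i\,,\quad B=w\cdot\xi-i\,.
\]
The theorem now says that the uniformly closed span of the functions
$\xi\mapsto(z\cdot\xi-ir)^{-1}$ is a C*-algebra. It contains the
products $\prod_{j=1}^d(\xi_j-ir_j)^{-1}$ and hence, by the
Stone--Weierstrass theorem, all of $C_0(\RR^d)$. So the same proof
recovers the central fact of \cite{vN24}, that every element of
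$C_0(\RR^d)$ is a uniform limit of sums of ridge functions
$\xi\mapsto g(z\cdot\xi)$ with $g\in C_0(\RR)$.

\end{document}
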